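\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Tr{\operatorname{Tr}}
\def\Cov{\operatorname{Cov}}
\def\hbeta{\hat\beta}
\def\eps{\varepsilon}
\def\cuB{\mathscr{B}}
\def\cuV{\mathscr{V}}
\def\cuU{\mathscr{U}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}

\title{The Risk of Ridgeless Least Squares for Every Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bias and variance of ridge regression, and of the minimum $\ell_2$ norm
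(``ridgeless'') interpolator, are predicted by well-known deterministic
formulas. Existing error bounds for these formulas restrict the covariance, the
aspect ratio or the penalty. We prove a bound with none of these restrictions.
The accuracy is governed by one number $D$, the sample size minus the second
effective degrees of freedom. For every dimension, covariance, coefficient
vector and penalty $\lambda\ge0$, the relative error is $O_P(D^{-1/2})$ for the
bias. For the variance it is never larger, and it is $O_P(D^{-1})$ when the
degrees of freedom are a constant fraction of the sample size. The features need
only four moments, and their coordinates may be dependent. For Gaussian features
we prove a lower bound that matches our bound on the bias for each covariance
and each penalty. In particular, the bias has a deterministic equivalent for all
coefficient vectors if and only if $D\to\infty$.
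\end{abstract}

\section{Introduction}

A method that fits noisy data exactly may nevertheless predict well. Linear
regression is the basic setting in which this effect can be computed. Given
i.i.d.\ samples
\begin{equation}\label{eq:model}
y_i=x_i^\top\beta+\epsilon_i,\qquad x_i=\Sigma^{1/2}z_i\in\R^p,\qquad
i=1,\dots,n,
\end{equation}
random matrix theory suggests formulas for the bias and variance of the min-norm
least squares estimator in terms of $(\Sigma,\beta)$. \citet[Theorem
2]{hastie2022} proved that these formulas hold up to an additive error of order
$n^{-1/7}$, and remarked that $n^{-1/2}$ should be the correct order. They
assume that $\Sigma$ is well conditioned, that $p\asymp n$, that $p/n$ stays
away from $1$, and that $z_i$ has independent entries with moments of all
orders.

The formulas themselves make sense for any $\Sigma$, $n$ and $p$. They are
often used where these assumptions fail: for decaying spectra, or at the peak of
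the double descent curve. In this paper we determine when they are valid, and
how accurate they are.

\subsection{Summary of results}

Let $\kappa$ be the effective regularization (Definition~\ref{def:pred}), and
put
\[
P=\Sigma(\Sigma+\kappa I)^{-1},\qquad T=\Tr P^2,\qquad D=n-T,\qquad
\pi=\|P\|\le1 .
\]
We think of $D$ as the distance to the interpolation threshold. For isotropic
features and no penalty, it is within a factor two of $\min(n,|p-n|)$.

\begin{description}
\item[Upper bounds.] The predicted bias and variance have relative errors of
order at most
\begin{equation}\label{eq:rates}
\eps_B=\frac{\pi}{\sqrt D}\qquad\text{and}\qquad
\eps_V=\frac{\pi}{D}\sqrt{\frac nT}
\end{equation}
(Theorem~\ref{thm:main}). There is no condition on $\Sigma$, $\beta$, $p/n$ or
$\lambda\ge0$, and there are no logarithmic factors. The constant depends only
on a fourth moment bound for $z_i$.
\item[Lower bounds.] For Gaussian features and every $\Sigma$, there is a
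$\beta$ for which no deterministic number approximates the bias to better than
order $\eps_B$ (Theorem~\ref{thm:lower}; when $D<1$, order one). The rate
$\eps_V$ is attained in the isotropic case, and in the whole setting of
\citet{hastie2022}. We do not prove that $\eps_V$ is optimal for each individual
covariance.
\item[Examples.] In the setting of \citet{hastie2022} the two rates are
$n^{-1/2}$ and $n^{-1}$. The same rates hold for interpolation under any
power-law spectrum. For isotropic features the formulas are valid as soon as
$|p-n|\to\infty$, however slowly. For exponentially decaying spectra, the bias
of the interpolator need not concentrate at all.
\end{description}

\subsection{Related work}

Asymptotic risk formulas for general covariance are due to \citet{dobriban2018},
\citet{wu2020}, \citet{richards2021} and \citet{hastie2022}.
\citet{bartlett2020} bound the risk of interpolation for general spectra, up to
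constant factors.

The closest results to ours are those of \citet{cheng2024} and
\citet{misiakiewicz2024}. Cheng and Montanari introduced dimension-free,
multiplicative approximations. For non-negligible ridge penalties they obtain
nearly the rates $n^{-1/2}$ and $n^{-1}$. They assume a Hanson--Wright
inequality and a bound on $\|\Sigma^{-1/2}\beta\|_2$. Their error terms contain
powers of $\kappa/\lambda$ and of a spectral parameter, and the ridgeless case is
treated separately under further conditions. Misiakiewicz and Saeed remove the
condition on $\beta$, and approximate the test error at rate $n^{-1/2}$ up to
logarithms and an inverse power of the penalty. They reach $\lambda=0$ when the
spectrum has a tail of effective rank much larger than $n$, which acts as a
penalty. They also treat kernel features that we do not cover. More recently,
\citet{cheng2026} developed dimension-free laws for the Gram spectrum and for
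general spectral filters.

More is known when $p\asymp n$ and $\Sigma$ is bounded. \citet{han2023} describe
the distribution of the interpolator. \citet{stark2026} obtain the rates
$n^{-1/2}$ and $n^{-1}$ under four moments, for penalties bounded away from
zero. \citet{li2026} prove a central limit theorem at scale $n^{-1}$ for the
ridgeless variance, for well-conditioned $\Sigma$ and $p/n$ away from $1$.
\citet{fan2026} and \citet{ma2026} prove anisotropic local laws for dependent
coordinates, the latter from concentration of quadratic forms alone. What is new
here is a single bound that is uniform over all spectra, aspect ratios and
penalties, together with its converse.

Our proof borrows two ideas. We insert the samples one at a time while removing
a deterministic multiple of $\Sigma$; this is the martingale interpolation of
\citet{cheng2024}. For the last few samples we use the barrier method of
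\citet{batson2012}, in the randomized form of \citet{srivastava2013}.

\subsection{Outline}

Section~\ref{sec:prelim} gives the setup. Section~\ref{sec:risk} states the
results, works out examples, and outlines the main argument. All proofs are in
the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\|A\|$, $\|A\|_F$ and $\|A\|_1$ for the operator, Frobenius and
nuclear norms, and $\|v\|_\Sigma^2=v^\top\Sigma v$.

\subsection{Data model and risk}

In \eqref{eq:model}, $\Sigma$ is positive definite with eigenvalues
$s_1\ge\dots\ge s_p$. The noise is independent of the features, with mean zero
and variance $\sigma^2$. Let $X$ and $Z$ have rows $x_i^\top$ and $z_i^\top$.
The ridge estimator and the min-norm estimator are
\[
\hbeta_\lambda=(X^\top X+n\lambda I)^{-1}X^\top y\quad(\lambda>0),\qquad
\hbeta_0=\lim_{\lambda\to0^+}\hbeta_\lambda=X^+y .
\]
The prediction risk $\E[\|\hbeta_\lambda-\beta\|_\Sigma^2\,|\,X]$ is the sum of
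the bias and the variance,
\[
B_X=\|\E(\hbeta_\lambda|X)-\beta\|_\Sigma^2,\qquad
V_X=\Tr[\Sigma\Cov(\hbeta_\lambda|X)] .
\]
We will also use $U_X=\beta^\top(\beta-\E(\hbeta_\lambda|X))$. For $\lambda>0$
this is the resolvent entry
$\lambda\beta^\top(X^\top X/n+\lambda I)^{-1}\beta$.

\subsection{Feature distribution}

\begin{assumption}\label{ass}
The features satisfy $\E zz^\top=I$ and $K_2<\infty$. Here, for $q\ge2$,
$K_q\in[1,\infty]$ is the least constant such that
\begin{enumerate}
\item[$(a)$] $\|z^\top Az-\Tr A\|_{L^q}\le K_q\|A\|_F$ for all symmetric $A$;
\item[$(b)$] $\|(z^\top Az-\Tr A)_-\|_{L^{q+2}}\le K_q\|A\|_F$ for all
$A\succeq0$.
\end{enumerate}
\end{assumption}

Condition $(b)$ concerns only the lower tail, so it costs no extra moments.

\begin{lemma}\label{lem:indep}
If $z$ has independent entries with mean zero, unit variance and
$\E|z_j|^{2q}\le M$, then $K_q\le C(q,M)$. In particular, bounded fourth moments
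imply Assumption~\ref{ass}.
\end{lemma}

Under a Hanson--Wright inequality we have $K_q\le Cq$. This covers independent
sub-Gaussian entries \citep{rudelson2013} and dependent entries with convex
concentration \citep{adamczak2015}, the two models of \citet{cheng2024}.

\section{Prediction risk}\label{sec:risk}

\subsection{Deterministic approximation}

\begin{definition}[Predicted bias and variance]\label{def:pred}
If $\lambda>0$ or $p>n$, let $\kappa$ be the unique positive solution of
\begin{equation}\label{eq:kappa}
n\lambda/\kappa+\Tr\big[\Sigma(\Sigma+\kappa I)^{-1}\big]=n .
\end{equation}
Otherwise let $\kappa=0$. With $P,T,D,\pi$ as in the introduction, define
\[
\cuB=\frac nD\,\|(I-P)\beta\|_\Sigma^2,\qquad \cuV=\sigma^2\frac TD,\qquad
\cuU=\beta^\top(I-P)\beta .
\]
\end{definition}

These are the usual formulas.\footnote{In the notation of \citet{hastie2022},
$\kappa=1/(c_0\gamma)$ when $\lambda=0$. The variance displayed in Definition~1
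of their arXiv version omits a factor $c_0$, which is present in their latent
space corollary.} We will often use two consequences of \eqref{eq:kappa}, valid
when $\kappa>0$:
\begin{equation}\label{eq:D}
D=n\lambda/\kappa+\Tr[P(I-P)],\qquad T\le\pi\Tr P\le\pi n .
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, there is a constant $C$, depending only on $K_2$,
with the following property. Let $n$, $p$, $\Sigma$, $\beta$ and $\lambda\ge0$
be arbitrary, let $q\ge2$, and let $0<t\le\sqrt D$. Then, with probability at
least $1-(CqK_q^2/t)^q$,
\[
|B_X-\cuB|\le t\,\eps_B\,\cuB,\qquad
|V_X-\cuV|\le t\,\eps_V\,\cuV,\qquad
|U_X-\cuU|\le t\,\eps_B\,\cuU,
\]
where $\eps_B$ and $\eps_V$ are given in \eqref{eq:rates}.
\end{theorem}

The proof is in Appendix~\ref{app:main}. For $q=2$ the failure probability is
$O(t^{-2})$. Under a Hanson--Wright inequality, optimizing over $q$ gives
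$C\exp(-t^{1/3}/C)$. For $D\ge2$ we always have $\eps_V\le\sqrt{2/D}$, so both
errors vanish when $D\to\infty$.

\begin{corollary}\label{cor:prop}
Let $\lambda=0$, $1/M\le s_p\le s_1\le M$, $1/M\le p/n\le M$ and
$|p/n-1|\ge1/M$. Suppose that $z$ has independent standardized entries with
fourth moments at most $M$. Then
\[
B_X-\cuB=O_P(\|\beta\|_2^2\,n^{-1/2}),\qquad V_X-\cuV=O_P(\sigma^2n^{-1}).
\]
If moments of all orders are bounded, then for any $\eps,a>0$ these bounds hold
with an extra factor $n^\eps$, with probability at least $1-Cn^{-a}$.
\end{corollary}

\begin{remark}\label{rmk:hilbert}
No constant depends on $p$. Hence Theorem~\ref{thm:main} extends to $p=\infty$,
with $\Sigma$ of trace class and $\|\beta\|_\Sigma<\infty$ (for $U_X$ we require
$\|\beta\|_2<\infty$). See Appendix~\ref{app:other}.
\end{remark}

\begin{remark}
Four moments are needed for these rates. If $p=\Sigma=\lambda=1$, then
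$B_X=\beta^2(1+n^{-1}\sum_iz_i^2)^{-2}$. By the converse of the central limit
theorem, the error is $O_P(n^{-1/2})$ only if $\E z^4<\infty$.

Condition $(b)$ cannot simply be dropped either. Take $\Sigma=I$, $p=2n$,
$\lambda=0$ and $z=\xi g$, with $g$ standard Gaussian and $\xi$ independent of
$g$. Let $\xi^2=p^{-2}$ with probability $1/p$, and otherwise let $\xi^2$ be the
constant that makes $\E\xi^2=1$. Then $(a)$ holds for $q=2$ with an absolute
constant, and $\cuV=\sigma^2$. However $V_X\ge\sigma^2/\min_i\|x_i\|_2^2$, and
the right side is of order $\sigma^2p$ with probability bounded away from zero.
\end{remark}

\subsection{Lower bounds}

The next result applies to any deterministic approximation, not only to $\cuB$
and $\cuV$. Its proof is in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let $z\sim N(0,I_p)$. There is an absolute constant $c>0$ such that the
following hold for all $n$, $p$, $\Sigma$ and every number $b>0$.
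\begin{enumerate}
\item[$(a)$] If $\kappa>0$ and $\beta$ is a top eigenvector of $\Sigma$, then
$\P\big(|B_X-b|\ge c\,b\,\pi/\sqrt{D\vee1}\big)\ge1/3$.
\item[$(b)$] If $\lambda=0$ and $\sigma>0$, then
$\P\big(|V_X-b|\ge c\,b/\sqrt{np}\big)\ge1/3$.
\end{enumerate}
\end{theorem}

Thus both rates in Corollary~\ref{cor:prop} are optimal (the first for $p>n$,
where the bias is nonzero). If $D$ stays bounded as $n\to\infty$, then
$\pi\to1$ by \eqref{eq:D}. The two theorems therefore give a criterion.

\begin{corollary}\label{cor:iff}
Consider a sequence of problems with Gaussian features, $\kappa>0$ and
$n\to\infty$. The following are equivalent: $(i)$ $D\to\infty$; $(ii)$ for every
sequence of nonzero vectors $\beta$, there are deterministic numbers $b_n$ with
$B_X/b_n\to1$ in probability.
\end{corollary}

\subsection{Examples}

We take $\lambda=0$ throughout. A positive penalty can only increase $D$.

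\paragraph{Isotropic features.} Let $\Sigma=I$ and $p>n$. Then $\pi=n/p$,
$T=n^2/p$ and $D=n(p-n)/p$, so
\[
\eps_B=\sqrt{\frac{n}{p(p-n)}},\qquad \eps_V=\frac{\sqrt{p/n}}{p-n}.
\]
For Gaussian features $V_X/\sigma^2$ is the trace of an inverse Wishart matrix.
By the moment formulas of \citet{rosen1988}, its variance divided by its squared
mean is $2(p-1)/[n(p-n)(p-n-3)]$. This is of order $\eps_V^2$ for all
$p\ge n+4$. For $p<n$ we have $D=n-p$, and the same comparison holds with $n$
and $p$ exchanged.

\paragraph{Decaying spectra.} Let $p=\infty$, and compare the sums in
\eqref{eq:kappa} and \eqref{eq:D} with integrals. If $s_j=j^{-a}$ with $a>1$,
then $D\sim n/a$. The rates are $n^{-1/2}$ and $n^{-1}$, for every $\beta$ of
finite signal strength $\|\beta\|_\Sigma$. If $s_j=\exp(-j^a)$ with $0<a<1$,
then $D\sim n^{1-a}/a$, and the rates are $n^{-(1-a)/2}$ and $n^{-(1-a)}$. If
$s_j=e^{-j}$, then $D$ is bounded. In this last case, for Gaussian features, the
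bias along the top eigenvector has no deterministic equivalent.

\subsection{Proof outline for Theorem \ref{thm:main}}

We follow a resolvent $W_k$ that uses the first $k$ samples and replaces the
remaining $m=n-k$ by their mean. The quantities of interest are traces that are
quadratic in $W_k$. To leading order, all of them are multiplied at each step by
the \emph{same} factor $1+\Tr W_k^2$ (Lemma~\ref{lem:step}). Their ratios are
therefore nearly martingales, and we never need to differentiate a resolvent
approximation. The relative increments have size $1/(m+D)$, and
$\sum_m(m+D)^{-2}\le1/D$ explains the rate.

Three further steps make this uniform. An exact cancellation keeps $\Tr W_k$
close to its initial value, with no loss of $\log(n/D)$
(Lemma~\ref{lem:trace}). A bound on a Frobenius norm gives the faster rate for
the variance (Lemma~\ref{lem:frob}). Finally, the trivial bound $\|W_k\|\le1/m$
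is too weak when $m\ll D$, and there a barrier argument replaces it
(Lemma~\ref{lem:barrier}).

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{Preliminaries}

We use the following combination of the inequalities of \citet{burkholder1988},
Doob and Minkowski. For martingale differences $\xi_j$ and $q\ge2$,
\begin{equation}\label{eq:burk}
\Big\|\max_k\Big|\sum_{j\le k}\xi_j\Big|\Big\|_{L^q}
\le q\Big(\sum_j\|\xi_j\|_{L^q}^2\Big)^{1/2}.
\end{equation}
In this appendix $C$ denotes constants that depend only on $K_2$. We write
$x\lesssim y$ for $x\le Cy$, and $x=O(y)$ for $|x|\le Cy$. We call a probability
\emph{small} if it is at most $(CqK_q^2/t)^q$.

\paragraph{Reductions.} It suffices to treat $\lambda>0$. Indeed, as
$\lambda\to0^+$ all the random and deterministic quantities in the theorem
converge to their values at $\lambda=0$, and $D$ decreases. So the case
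$\lambda=0$ follows from Fatou's lemma. Replacing $(\Sigma,\lambda,\beta)$ by
$(\Sigma/\kappa,\lambda/\kappa,\sqrt\kappa\beta)$, we may assume $\kappa=1$. We
may also assume $\sigma=1$ and $\beta\ne0$.

Next, it suffices to prove the three bounds with $Ct$ in place of $t$, for
\begin{equation}\label{eq:t}
1\le t\le c\sqrt D,
\end{equation}
where $c=c(K_2)>0$ is small and is chosen last. The theorem then follows by
rescaling $t$, because it is trivial for bounded $t$. In particular $D\ge c^{-2}$
is large. Put $\rho=DT/n$, so that $\eps_V=\pi/\sqrt{D\rho}$. Then
\begin{equation}\label{eq:rho}
\rho\le D,\qquad \pi/\sqrt\rho\le\sqrt2 .
\end{equation}
For the second bound, note that $\rho\ge T/2\ge\pi^2/2$ if $D\ge n/2$, and
$\rho\ge D/2\ge1$ otherwise.

\paragraph{The interpolation.} For $0\le k\le n$, write $m=n-k$ and
$d=d_k=m+D$. Define recursively
\[
S_k=\sum_{i\le k}\chi_iz_iz_i^\top,\qquad H_k=n\Sigma^{-1}+\lambda^{-1}S_k,
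\qquad W_k=(H_k+mI)^{-1},
\]
where $\chi_{k+1}=1\{\lambda+z_{k+1}^\top W_kz_{k+1}\ge1/4\}$. Thus a sample is
discarded when this quadratic form is too small. We will show that with high
probability none is discarded. For $A\succeq0$ and $\nu\ge0$, let
\[
M_k(A,\nu)=W_k(A+\nu\lambda^{-2}S_k)W_k .
\]
With $\theta=n\Sigma^{-1/2}\beta$, we need four instances:
\[
W_k^2=M_k(I,0),\quad M_k(\theta\theta^\top,0),\quad
G_k=W_kH_kW_k=M_k(n\Sigma^{-1},\lambda),\quad Q_k=M_k(0,1).
\]
Put $\ell_k=\lambda+\Tr W_k$, $\tau_k=\Tr W_k^2$ and $g_k=\lambda+\Tr G_k$. Since
$W_k=G_k+mW_k^2$,
\begin{equation}\label{eq:ident}
\ell_k=g_k+m\tau_k,\qquad 0\preceq G_k\preceq W_k .
\end{equation}
At the start, $W_0=P/n$, and so
\begin{equation}\label{eq:start}
\ell_0=1,\quad \tau_0=T/n^2,\quad g_0=D/n,\quad
\|W_0\theta\|_2^2=(D/n)\cuB,\quad \theta^\top W_0\theta=n\cuU .
\end{equation}
At the end, if no sample is discarded, then
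$W_n=\lambda\Sigma^{1/2}(X^\top X+n\lambda I)^{-1}\Sigma^{1/2}$. Hence
\begin{equation}\label{eq:end}
B_X=\|W_n\theta\|_2^2,\qquad V_X=\Tr Q_n,\qquad nU_X=\theta^\top W_n\theta .
\end{equation}

\paragraph{Regular states.} We say that state $k$ is \emph{regular} if
\begin{gather*}
\text{(R1)}\ \ |\ell_k-1|\le\frac{t\pi}{d},\qquad
\text{(R2)}\ \ \frac{T}{2nD}\le\frac{\tau_k}{g_k}\le\frac{2T}{nD},\qquad
\text{(R3)}\ \ \|W_k\|\le\frac{L\pi}{d},\\
\text{(R4)}\ \ \Tr Q_k\le3n\tau_k,\qquad
\text{(R5)}\ \ \|Q_k\|_F\le\frac{L'T}{d\sqrt\rho}.
\end{gather*}
The constants are fixed in the order $L\ge4$, $L'$, $c$. We choose $L$ in
Lemma~\ref{lem:barrier}, whose proof uses only (R1) and (R2). We choose $L'$ in
\eqref{eq:Lprime}, using only (R1)--(R4). State $0$ is regular.

Fix a regular state $k<n$ and drop the index $k$. By \eqref{eq:t} we have
$|\ell-1|\le d^{-1/2}\le1/2$ and $\|W\|\le1/2$. Also
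$nD+mT=nd-mD\in[nd/2,nd]$. Since $g=\ell/(1+m\tau/g)$ by \eqref{eq:ident}, (R2)
gives
\begin{equation}\label{eq:size}
\frac{D}{4d}\le g\le\frac{6D}{d},\qquad
\frac{T}{8nd}\le\tau\le\frac{12T}{nd}\le\frac{12\pi}{d}.
\end{equation}
Let $\omega=\pi\sqrt\tau/d$. From (R3), \eqref{eq:size} and
$d^2\tau\ge\rho/8$, we get
\begin{equation}\label{eq:omega}
\|W^2\|_F+\tau^{3/2}\lesssim\omega,\qquad \omega\lesssim\pi d^{-3/2},\qquad
\omega\lesssim\pi\tau/\sqrt\rho .
\end{equation}

\paragraph{One step.} Condition on $z_1,\dots,z_k$, and mark the quantities at
time $k+1$ by a superscript $+$. Write $z=z_{k+1}$, $\chi=\chi_{k+1}$, and
\[
N=\lambda+z^\top Wz,\quad h=\chi/N,\quad a=hWz,\quad
W'=W-hWzz^\top W,\quad E=(I-W')^{-1}.
\]
The Sherman--Morrison formula gives $W'=(H^++mI)^{-1}$ and $\chi W'z=\lambda a$.
Consequently $W^+=EW'=W'+EW'^2$. For $M=M_k(A,\nu)$ we get $M^+=EM'E$, where
$M'=W'(A+\nu\lambda^{-2}S^+)W'\succeq0$ satisfies
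\begin{equation}\label{eq:update}
M'=M+\Delta,\qquad \Delta=-az^\top M-Mza^\top+y\,aa^\top,\qquad
y=z^\top Mz+\nu .
\end{equation}
For every value of $z$,
\begin{equation}\label{eq:det}
0\preceq W'\preceq W,\qquad h\le4,\qquad hz^\top W^2z\le\|W\|,\qquad
\|a\|_2^2\le h\|W\| .
\end{equation}

For a function $\xi$ of $z$, we write $\xi=O_*(x)$ if its conditional $L^2$ norm
is at most $Cx$ and its conditional $L^q$ norm is at most $CK_qx$. We write
$\xi=\cN(x)$ if, in addition, its conditional mean is $O(x/\sqrt d)$. Note that
an $O_*(x/\sqrt d)$ term is $\cN(x)$. For any square matrix $A$ determined by
$z_1,\dots,z_k$, symmetrization and Assumption~\ref{ass}$(a)$ give
\[
z^\top Az-\Tr A=O_*(\|A\|_F),\qquad z^\top Az=O_*(\|A\|_1).
\]

\begin{lemma}\label{lem:quad}
At a regular state, for $j\in\{1,2\}$, $b\in\R$ and $A$ as above,
\[
h^j(b+z^\top Az)=(b+\Tr A)/\ell^j+\cN\big(\|A\|_F+|b+\Tr A|\sqrt\tau\big).
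\]
\end{lemma}

\begin{proof}
The variable $N-\ell$ is centered and $O_*(\sqrt\tau)$. The function
$x^{-j}1\{x\ge1/4\}$ is bounded, and is smooth near $[1/2,3/2]$. Hence
\[
|h^j-\ell^{-j}|\lesssim|N-\ell|,\qquad
|h^j-\ell^{-j}+j\ell^{-j-1}(N-\ell)|\lesssim(N-\ell)^2 .
\]
So $h^j-\ell^{-j}$ is $O_*(\sqrt\tau)$ with mean $O(\tau)$. With
$\xi=z^\top Az-\Tr A$, the error in the lemma is
$h^j\xi+(b+\Tr A)(h^j-\ell^{-j})$. The first term is $O_*(\|A\|_F)$, with mean
$\E[(h^j-\ell^{-j})\xi]=O(\sqrt\tau\|A\|_F)$. It remains to recall that
$\sqrt\tau\lesssim d^{-1/2}$.
\end{proof}

\subsection{The common growth factor}

\begin{lemma}\label{lem:step}
At a regular state, let $M=M_k(A,\nu)$, $R=\Tr M$, and
\[
\bar R=R+\nu d\tau,\qquad
\Gamma=\|M\|_F+R/\sqrt d+\nu d\tau/\sqrt\rho .
\]
Then
\begin{align}
\Tr(EM')&=R+O_*(\bar R/d),\label{eq:crude}\\
R^+&=R+(R+\nu)\tau+\cN(\pi\Gamma/d)+O(t\pi\bar R/d^2).\label{eq:fine}
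\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:update}, $\Tr\Delta=-2hz^\top MWz+y\|a\|_2^2$. By \eqref{eq:det},
\begin{equation}\label{eq:ya}
y\|a\|_2^2\le4\|W\|\,z^\top Mz+16\nu\,z^\top W^2z=O_*(\bar R/d).
\end{equation}
So $\Tr\Delta=O_*(\bar R/d)$. Since $\|E-I\|\lesssim1/d$, this proves
\eqref{eq:crude}.

Next, Lemma~\ref{lem:quad} and \eqref{eq:omega} give
\[
hz^\top MWz=\Tr(MW)/\ell+\cN(\pi\Gamma/d),\qquad
\|a\|_2^2=\tau/\ell^2+\cN(\omega).
\]
We have $(R+\nu)\omega\lesssim\pi\Gamma/d$, by the last two bounds in
\eqref{eq:omega}. The term $(z^\top Mz-R)\|a\|_2^2$ is $O_*(\pi\|M\|_F/d)$ by
\eqref{eq:det}. Its mean is a covariance, of size $O(\|M\|_F\,\omega)$. So this
term is also $\cN(\pi\Gamma/d)$, and
\begin{equation}\label{eq:trDelta}
\Tr\Delta=-2\Tr(MW)/\ell+(R+\nu)\tau/\ell^2+\cN(\pi\Gamma/d).
\end{equation}

Since $\|E^2-I-2W'\|\lesssim\|W\|^2$,
\[
R^+=\Tr(E^2M')=R+\Tr\Delta+2\Tr(W'M')+O_*(\pi\bar R/d^2).
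\]
Moreover,
\[
\Tr(W'M')-\Tr(WM)=-hz^\top WMWz-2z^\top MW'a+y\,a^\top W'a .
\]
Each term on the right is $O_*(\pi\bar R/d^2)$. For the first, use
$\|WMW\|_1\le\|W\|^2R$. For the second, substitute
$W'a=hW^2z-(hz^\top W^2z)\,hWz$ and use \eqref{eq:det}. For the third, use
\eqref{eq:ya}. These errors are $\cN(\pi\Gamma/d)$, because
$\bar R/\sqrt d\le\Gamma$. Together with \eqref{eq:trDelta}, we obtain
\[
R^+=R+2(1-1/\ell)\Tr(MW)+(R+\nu)\tau/\ell^2+\cN(\pi\Gamma/d).
\]
Now \eqref{eq:fine} follows from (R1) and
$\Tr(MW)+(R+\nu)\tau\lesssim\bar R/d$.
\end{proof}

\begin{lemma}\label{lem:growth}
At a regular state, each quantity $Y$ in the table satisfies
\[
Y^+=Y(1+\tau)\big(1+\cN(r/d)+O(t\pi/d^2)\big),
\]
with the indicated value of $r$:
\[
\begin{array}{c|cccc}
Y&\|W\theta\|_2^2&\tau&g&\widetilde R:=\Tr Q+(n+m)\tau\\ \hline
r&\pi&\pi/\sqrt\rho&\pi/\sqrt D&\pi/\sqrt\rho
\end{array}
\]
For $Y=\theta^\top W\theta$, the same holds with $r=\pi$ and without the factor
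$1+\tau$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:fine}. For $M=W\theta\theta^\top W$ we have $\Gamma\le2R$.
For $M=W^2$ we have $\Gamma\lesssim\tau/\sqrt\rho$, by \eqref{eq:omega}.

For $M=G$ we have $R+\nu=g$ and $\bar R\lesssim g$. By \eqref{eq:ident} and
\eqref{eq:size}, $\|G\|_F\le\sqrt{\|W\|g}\lesssim g/\sqrt D$ and
$d\tau/\sqrt\rho\lesssim1/\sqrt D$. Thus $\Gamma\lesssim g/\sqrt D$.

For $M=Q$, (R4), (R5) and $d\le2n$ give $\bar R\lesssim n\tau$ and
$\Gamma\lesssim n\tau/\sqrt\rho$. Add $n+m-1$ times the expansion of $\tau^+$ to
the expansion of $\Tr Q^+$. The main terms sum to
$\widetilde R(1+\tau)-\tau^2$. The claim follows, since $\widetilde R\ge n\tau$
and $\tau^2\lesssim\pi\widetilde R/d^2$.

Finally, let $Y=\theta^\top W\theta$ and $v=W\theta$. Then
$Y^+=Y-h(z^\top v)^2+\Tr(EM')$ with $M=vv^\top$. By Lemma~\ref{lem:quad} and
\eqref{eq:crude}, $Y^+=Y+(1-1/\ell)\|v\|_2^2+\cN(\|v\|_2^2)$. Now use (R1) and
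$\|v\|_2^2\le\|W\|Y$.
\end{proof}

\subsection{The trace}

\begin{lemma}\label{lem:trace}
Let $w=d(\ell-1)$. At a regular state,
\[
w^+=w+O(D/d^2)\,w+\cN(\pi\sqrt D/d)+(1-\chi)\,1\{m>2D\}.
\]
\end{lemma}

\begin{proof}
We have $\ell^+=\ell-hz^\top W^2z+\Tr(EW'^2)$. Apply Lemma~\ref{lem:quad}, and
\eqref{eq:crude} with $M=W^2$, to get
\begin{equation}\label{eq:naive}
\ell^+-1=(\ell-1)(1+\tau/\ell)+\cN(\pi d^{-3/2}).
\end{equation}
If $m\le2D$, then $d\le3D$, and the claim follows on multiplying by $d-1$.

Suppose that $m>2D$. Then $T>n/2$, so $\pi>1/2$ by \eqref{eq:D}. With
$G'=W'H^+W'$, we have the exact identities
\[
m\,hz^\top W^2z=\chi-h(\lambda+z^\top Gz),\qquad
(m-1)\Tr W^+-m\Tr W'=-\Tr(EG').
\]
The first follows from $mW^2=W-G$, and the second from diagonalizing $H^+$.
Therefore
\[
(m-1)(\ell^+-1)-m(\ell-1)=1-\chi+h(\lambda+z^\top Gz)-\lambda-\Tr(EG').
\]
By \eqref{eq:size}, $\|G\|_F+g/\sqrt d\lesssim\sqrt D/d$. So
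Lemma~\ref{lem:quad} gives $h(\lambda+z^\top Gz)=g/\ell+\cN(\sqrt D/d)$. Also
\eqref{eq:crude} gives $\lambda+\Tr(EG')=g+O_*(g/d)=g+\cN(\sqrt D/d)$. Finally,
$g/\ell-g=O(D/d^2)\,w$. Adding $D$ times \eqref{eq:naive} completes the proof.
\end{proof}

\subsection{The Frobenius norm}

\begin{lemma}\label{lem:frob}
Let $\phi=d^2\|Q\|_F^2+T^2/\rho$ and $\eta=\sqrt D\,d^{-3/2}+1/n$. At a state
that satisfies {\rm(R1)--(R4)},
\[
\phi^+/\phi\le1+C_0\eta+\cN(1/d)+\zeta^2,\qquad \zeta=O_*(1/d),
\]
where $C_0$ and the implied constants do not depend on $L'$.
\end{lemma}

\begin{proof}
Use \eqref{eq:update} with $M=Q$ and $\nu=1$. Write $x=\|Q\|_F$, $R=\Tr Q$,
$b=T/(d\sqrt\rho)$ and $\Phi=x^2+b^2=\phi/d^2$. By (R4), \eqref{eq:size} and
\eqref{eq:omega},
\begin{equation}\label{eq:b}
R+d\tau\lesssim b\sqrt D,\qquad \omega\lesssim b/n,\qquad
(R+1)\omega\lesssim b\eta .
\end{equation}
Note also that $D/d^2\le\eta\le3/d$.

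We have $E^4\preceq F:=(1+C/d^2)I+4W$. With $S=(FQ+QF)/2$,
\begin{align*}
(x^+)^2&=\Tr(E^2Q'E^2Q')\le\Tr(E^4Q'^2)\le\Tr(FQ'^2)\\
&\le\big[\Tr(FQ^2)-4hz^\top QSWz\big]+2y\,a^\top Sa+(1+C/d)\|\Delta\|_F^2 .
\end{align*}
We bound the three terms in turn.

\emph{First term.} Since $\|S-Q\|_F\lesssim x/d$, replacing $S$ by $Q$ costs
$O_*(x^2/d^2)$. By Lemma~\ref{lem:quad}, the bracket is then
$x^2+4(1-1/\ell)\Tr(Q^2W)+\cN(x^2/d)$. As $|\ell-1|\le d^{-1/2}$, this is
$x^2+\cN(x^2/d)$.

\emph{Second term.} H\"older's inequality gives
$\|WSW\|_1\le\|W^2\|_F\|S\|_F$, so $a^\top Sa=O_*(x\omega)$. By \eqref{eq:det}
we also have $a^\top Sa=O(x/d)$. Split $y=(z^\top Qz-R)+(R+1)$. The first part
contributes a term that is $O_*(x^2/d)$ with mean $O(x^2\omega)$, and hence is
$\cN(x^2/d)$. The second part contributes $O_*(\Phi\eta)$, by \eqref{eq:b}.
Separating off its mean, we can write it as $O(\Phi\eta)+\cN(\Phi/d)$.

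\emph{Third term.} Expanding \eqref{eq:update},
\[
\|\Delta\|_F^2\le2\|a\|_2^2\|Qz\|_2^2+2\big(|a^\top Qz|+y\|a\|_2^2\big)^2 .
\]
By \eqref{eq:det} and Lemma~\ref{lem:quad},
$\|a\|_2^2\|Qz\|_2^2\le\|W\|\,hz^\top Q^2z=\|W\|x^2+\cN(x^2/d)$. Here
$\|W\|\le1/d+CD/d^2$; this follows from $\|W\|\le1/m$ if $m\ge D$, and from (R3)
otherwise. Next, center the quadratic forms in $|a^\top Qz|\le4|z^\top WQz|$ and
in \eqref{eq:ya}. By \eqref{eq:b},
\[
|a^\top Qz|+y\|a\|_2^2\le C(R/d+\tau)+O_*(x/d+\omega)
\le Cb\sqrt D/d+O_*(\sqrt\Phi/d).
\]
The square of this is at most $\Phi(C\eta+\zeta^2)$, with $\zeta=O_*(1/d)$.

Altogether, $(x^+)^2\le(1+2/d)x^2+\Phi\,(C\eta+\cN(1/d)+\zeta^2)$. Multiply by
$(d-1)^2$, and use $(1-1/d)^2(1+2/d)\le1$.
\end{proof}

We have $\sum_{k<n}\eta_k\le3$. We now fix
\begin{equation}\label{eq:Lprime}
L'=\exp(3C_0/2+1).
\end{equation}

\subsection{The operator norm}

Let $p_0=1/(8+8K_2^2)$ and $j=\lfloor p_0^2D/3072\rfloor$. Put $k_1=n-2j$ and
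$k_2=n-j$.

\begin{lemma}\label{lem:barrier}
Suppose that state $k_1$ satisfies {\rm(R1)} and {\rm(R2)}, and let
$\mu=p_0^2j/32$. With conditional probability at least $1-e^{-p_0j/8}$,
\begin{equation}\label{eq:barrier}
H_{k_1}+\lambda^{-1}\sum_{k_1<i\le k_2}z_iz_i^\top\succeq\mu I .
\end{equation}
Moreover, there is $L=L(K_2)$ such that {\rm(R3)} always holds for $k\le k_2$,
and also holds for $k>k_2$ if \eqref{eq:barrier} holds and
$\chi_{k_1+1}=\dots=\chi_{k_2}=1$.
\end{lemma}

\begin{proof}
Start from $J=(H_{k_1}+\mu I)^{-1}\preceq(2j/\mu)W_{k_1}$. By \eqref{eq:size},
\[
\Tr J-\Tr W_{k_1}=(2j-\mu)\Tr(JW_{k_1})\le\frac{4j^2}{\mu}\cdot\frac{12}{D}
\le\frac12 .
\]
So $\lambda+\Tr J\le2$. We now add the samples $k_1+1,\dots,k_2$, keeping
$J\succ0$ and never increasing $\Tr J$.

Given the current $J$ and a new sample $z$, let
$J'=(J^{-1}+zz^\top/\lambda)^{-1}\preceq J$. By the Paley--Zygmund inequality,
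$z^\top J^2z\ge\frac12\Tr J^2$ with probability at least $2p_0$. By Markov's
inequality, $\lambda+z^\top Jz>2/p_0$ with probability at most $p_0$. Hence, with
probability at least $p_0$,
\[
\Tr J-\Tr J'=\frac{z^\top J^2z}{\lambda+z^\top Jz}\ge\frac{p_0}{4}\Tr J^2 .
\]
Call this a success. After a failure, replace $J$ by $J'$. After a success,
replace $J$ by $(J'^{-1}-\delta I)^{-1}$, where $\delta=p_0/8$. As
$\delta\|J'\|\le1/2$, the new matrix is positive definite, and its trace is at
most $\Tr J'+2\delta\Tr J^2\le\Tr J$.

The number of successes stochastically dominates a Binomial$(j,p_0)$ variable.
It is therefore at least $p_0j/2$ with probability at least $1-e^{-p_0j/8}$. In
that case the shifts sum to at least $2\mu$, and positivity of the final $J$
gives \eqref{eq:barrier}.

It remains to check (R3). If $\pi\le1/2$, then $\|\Sigma\|\le2\pi$, so
$\|W_k\|\le\|\Sigma\|/n\le4\pi/d$ for all $k$. If $\pi>1/2$, use
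$\|W_k\|\le1/m$ for $k\le k_2$, and $\|W_k\|\le1/\mu$ for $k>k_2$. Both bounds
are at most $C(K_2)/d$.
\end{proof}

\subsection{Completing the proof}

Let $k_*$ be the first $k\le n$ such that state $k$ is not regular or
$\chi_k=0$. Put $k_*=\infty$ if there is none. This is a stopping time, and the
lemmas above apply to each step $k\to k+1$ with $k<k_*\wedge n$. We set all
increments equal to zero for the other steps.

We have $\sum_{k<n}d_k^{-2}\le1/D$ and $\sum_{k<n}d_k^{-3/2}\le2/\sqrt D$. Let
$\xi_k=\cN(r/d_k)$ with $r$ deterministic. Apply \eqref{eq:burk} to the centered
variables, and Minkowski's inequality in $L^{q/2}$ to the squares. This gives
\begin{equation}\label{eq:sum}
\Big\|\max_k\Big|\sum_{i<k}\xi_i\Big|
+\Big(\sum_i\xi_i^2\Big)^{1/2}\Big\|_{L^q}\le\frac{CqK_q\,r}{\sqrt D}.
\end{equation}
We claim that, outside an event of small probability, the following five
statements hold for all $k\le k_*\wedge n$.

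\begin{enumerate}
\item \emph{No sample is discarded up to time $k$.} At a regular state,
$\chi=0$ forces $(z^\top Wz-\Tr W)_-\ge1/4$. By Assumption~\ref{ass}$(b)$, this
has probability at most $(4K_q\sqrt\tau)^{q+2}$. By \eqref{eq:size}, the sum over
all steps is at most $(CK_q)^{q+2}D^{-q/2}$, which is small.

\item \emph{{\rm(R1)} holds.} Use Lemma~\ref{lem:trace}, together with item 1,
$w_0=0$ and $\sum_kD/d_k^2\le1$. The discrete Gronwall inequality gives
$|w_k|\le C\max_{l}|\sum_{i<l}\xi_i|$, where $\xi_i=\cN(\pi\sqrt D/d_i)$. By
\eqref{eq:sum} and Markov's inequality, the right side exceeds $t\pi$ with small
probability.

\item \emph{{\rm(R3)} holds.} This follows from Lemma~\ref{lem:barrier} and item
1. The probability $e^{-p_0j/8}\le(Cq/D)^{q/2}$ is small.

\item \emph{{\rm(R5)} holds.} By Lemma~\ref{lem:frob} and $\log x\le x-1$,
\[
\log(\phi_k/\phi_0)\le3C_0+\sum_{i<k}\xi_i+\sum_{i<k}\zeta_i^2,\qquad
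\xi_i=\cN(1/d_i).
\]
By \eqref{eq:sum} and $\|\sum_i\zeta_i^2\|_{L^{q/2}}\le CK_q^2/D$, the two sums
are at most $1$ for all $k$, except with small probability. Since
$\phi_0=T^2/\rho$, \eqref{eq:Lprime} gives (R5).

\item \emph{With $\Pi_k=\prod_{i<k}(1+\tau_i)$, each pair $(Y,r)$ in
Lemma~\ref{lem:growth} satisfies}
\begin{equation}\label{eq:product}
Y_k=Y_0\,\Pi_k\,\big(1+O(tr/\sqrt D)\big),
\end{equation}
\emph{where $\Pi_k$ is omitted for $Y=\theta^\top W\theta$.} Indeed, except with
small probability, the random variable on the left of \eqref{eq:sum} is at most
$tr/\sqrt D$. The terms $O(t\pi/d_i^2)$ have absolute sum $O(t\pi/D)$, which is
$O(tr/\sqrt D)$ because $r\ge\pi/\sqrt D$. Also $tr/\sqrt D\le2c$, by
\eqref{eq:t} and \eqref{eq:rho}. Now take logarithms and use
$|\log(1+x)-x|\le x^2$ for $|x|\le1/2$.
\end{enumerate}

By \eqref{eq:product} and \eqref{eq:start},
\[
\frac{\tau_k}{g_k}=\frac{T}{nD}(1+O(c)),\qquad
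\frac{\widetilde R_k}{\tau_k}=2n(1+O(c)).
\]
The implied constants do not depend on $c$. For $c$ small enough, (R2) and (R4)
follow. Thus every state $k\le k_*\wedge n$ is regular and no sample is
discarded, which means that $k_*=\infty$.

We can now evaluate at $k=n$. By \eqref{eq:ident} and (R1),
$g_n=\ell_n=1+O(t\pi/D)$. Hence \eqref{eq:product} for $Y=g$ identifies the
common factor:
\[
\Pi_n=\frac nD\big(1+O(t\pi/D)\big).
\]
Note that $\pi/D\le\min(\eps_B,\eps_V)$.

\smallskip\noindent\emph{Bias term.} By \eqref{eq:start}, \eqref{eq:end} and
\eqref{eq:product},
\[
B_X=(D/n)\,\cuB\,\Pi_n\,(1+O(t\eps_B))=\cuB\,(1+O(t\eps_B)).
\]
In the same way, $U_X=\cuU\,(1+O(t\eps_B))$.

\smallskip\noindent\emph{Variance term.} Since $\widetilde R_0=2n\tau_0$,
\[
V_X=\widetilde R_n-n\tau_n=n\tau_0\,\Pi_n\,(1+O(t\eps_V))
=\frac TD\,(1+O(t\eps_V)).
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

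All constants in this appendix are absolute. Let $\varrho$ be the norm of a
standard Gaussian vector in $\R^r$, $r\ge1$. The density of $\log\varrho$ has
maximum $2(r/2e)^{r/2}/\Gamma(r/2)$, which is at most $\sqrt r$ by Stirling's
bound. Consequently, if $f>0$ satisfies
$\mathrm{d}\log f/\mathrm{d}\log\varrho\le-\alpha<0$ on an interval
$\mathcal I$, then
\begin{equation}\label{eq:anti}
\P\big(\varrho\in\mathcal I,\ |\log(f(\varrho)/b)|\le\delta\big)
\le2\delta\sqrt r/\alpha .
\end{equation}
It suffices to prove lower bounds on $|\log(B_X/b)|$ and $|\log(V_X/b)|$, since
$|\log x|>\delta$ with $\delta\le1$ implies $|x-1|\ge\delta/2$.

\paragraph{Variance term.} For $\lambda=0$, $V_X$ is homogeneous of degree $-2$
in $Z$. Condition on $Z/\|Z\|_F$ and apply \eqref{eq:anti} with $r=np$. This
proves $(b)$.

\paragraph{Bias term.} We may take $\Sigma$ diagonal and $\beta=e_1$. Let $u$ be
the first column of $Z$. Let $X_-$ consist of the other columns of $X$, with
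covariance $\Sigma_-$. Define
\[
J_\lambda=\lambda I+\frac{X_-X_-^\top}{n},\qquad A=\frac{s_1}{n}J_\lambda^{-1},
\qquad
M=\frac1{n^2}J_\lambda^{-1}X_-\Sigma_-X_-^\top J_\lambda^{-1}\preceq A .
\]
These matrices are independent of $u$, and $J_\lambda$ is almost surely
invertible because $\kappa>0$. With $\psi(\lambda)=1+u^\top Au$, the
Sherman--Morrison formula gives
\begin{equation}\label{eq:Bu}
B_X=s_1\frac{1+u^\top Mu}{\psi(\lambda)^2},\qquad U_X=\frac1{\psi(\lambda)} .
\end{equation}
By Theorem~\ref{thm:main} with $q=2$ and $t=\sqrt D/2$, there is $D_0\ge1$ such
that $U_X/\cuU\in[1/2,3/2]$ with probability at least $0.99$ whenever
$D\ge D_0$. Put $c_2=1/(2\cdot64^2D_0)$.

\smallskip\noindent\emph{Case $D\vee1>c_2n$.} Write $u=\varrho\hat u$ with
$\|\hat u\|_2=1$. By \eqref{eq:kappa},
\[
\E\,\hat u^\top J_\lambda\hat u\le\lambda+\frac{\Tr\Sigma}{n}
\le(s_1+\kappa)\Big(\frac\lambda\kappa+\frac{\Tr P}{n}\Big)=s_1+\kappa .
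\]
Also $u^\top Au\ge s_1\varrho^2/(n\,\hat u^\top J_\lambda\hat u)$ and
$\pi=s_1/(s_1+\kappa)$. So there is $c_1\in(0,1]$ such that
$u^\top Au\ge c_1\pi$ with probability at least $3/4$. Given $X_-$ and $\hat u$,
this event is a half-line in $\varrho$. On it, \eqref{eq:Bu} and $M\preceq A$
give
\[
\frac{\mathrm{d}\log B_X}{\mathrm{d}\log\varrho}
\le-\frac{2u^\top Au}{1+u^\top Au}\le-c_1\pi .
\]
By \eqref{eq:anti},
$\P(|\log(B_X/b)|>\delta)\ge3/4-2\delta\sqrt n/(c_1\pi)$. This proves $(a)$ in
this case.

\smallskip\noindent\emph{Case $D\vee1\le c_2n$.} Here we rescale only $O(D\vee1)$
coordinates of $u$. As the penalty grows, $\kappa$ increases continuously to
$\infty$ and $D$ increases to $n$. By \eqref{eq:D},
\[
\frac{\mathrm{d}D}{\mathrm{d}\log\kappa}=2\Tr[P^2(I-P)]\le2D .
\]
Choose $\lambda_1\ge\lambda$ with $D_1=D\vee D_0$, and $\lambda_2$ with
$\kappa_2=64\kappa_1$; subscripts indicate the penalty. Then
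$D_2\le64^2D_1\le n/2$. So $\pi_2\ge1/2$, that is, $s_1\ge\kappa_2$. Since
$\cuU=\kappa/(s_1+\kappa)$, with probability at least $0.98$ we have
\[
\psi(\lambda)\ge\psi(\lambda_1)\ge\frac{s_1}{2\kappa_1},\qquad
\psi(\lambda_2)\le\frac{4s_1}{\kappa_2}.
\]

Let $\cS$ be the span of the eigenvectors of $J_0$ with eigenvalue at most
$\lambda_2$. Write $u=u_1+u_2$, with $u_1\in\cS$ and $u_2\perp\cS$. On
$\cS^\perp$ we have $J_\lambda^{-1}\preceq2J_{\lambda_2}^{-1}$, and on $\cS$ we
have $J_{\lambda_2}^{-1}\succeq I/(2\lambda_2)$. On the event above, therefore,
\[
1+u_2^\top Au_2\le2\psi(\lambda_2)\le\frac{\psi(\lambda)}4,\qquad
\|u_1\|_2^2\le\frac{8n\lambda_2}{\kappa_2}\le8D_2 .
\]
Given $X_-$, $\|u_1\|_2^2$ is chi-squared with $\dim\cS$ degrees of freedom. So
it is at least $(\dim\cS)/C$ with probability at least $0.99$. It follows that
the event
\[
\mathcal E=\big\{\dim\cS\le8CD_2,\ \ u_1^\top Au_1\ge3(1+u_2^\top Au_2)\big\}
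\]
has probability at least $0.97$. It is invariant under $u_1\mapsto-u_1$, so
$\mathcal E'=\mathcal E\cap\{u_1^\top Mu_2\ge0\}$ has probability at least
$0.48$.

Condition on $X_-$, $u_2$ and the direction of $u_1$. Then $\mathcal E'$ is
either empty or a half-line in $\varrho=\|u_1\|_2$. On it,
\[
\frac{\mathrm{d}\log B_X}{\mathrm{d}\log\varrho}
=\frac{2u_1^\top Mu_1+2u_1^\top Mu_2}{1+u^\top Mu}
-\frac{4u_1^\top Au_1}{\psi(\lambda)}\le2-3=-1 .
\]
By \eqref{eq:anti}, $\P(|\log(B_X/b)|>\delta)\ge0.48-2\delta\sqrt{8CD_2}$. Since
$D_2\le64^2D_0(D\vee1)$ and $\pi\le1$, this proves $(a)$. \qed

\section{Other proofs}\label{app:other}

\subsection{Proof of Lemma \ref{lem:indep}}

Write $z^\top Az-\Tr A=\xi_1+\xi_2$, where
\[
\xi_1=\sum_jA_{jj}(z_j^2-1),\qquad \xi_2=2\sum_jz_j\sum_{i<j}A_{ij}z_i .
\]
Applying \eqref{eq:burk} once gives $\|\xi_1\|_{L^q}\le C\|A\|_F$. Applying it
twice, with exponent $2q$, gives $\|\xi_2\|_{L^{2q}}\le C\|A\|_F$. This proves
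$(a)$. If $A\succeq0$, the variables $A_{jj}z_j^2$ are independent and
nonnegative. Chernoff's method, with $e^{-x}\le1-x+x^2/2$ for $x\ge0$, gives
$\P(\xi_1\le-x)\le\exp(-x^2/(2M\|A\|_F^2))$. Since $q+2\le2q$, $(b)$ follows.
\qed

\subsection{Proof of Corollary \ref{cor:prop}}

If $p<n$, then $T=p$, $D=n-p$ and $\cuB=0$. If $p>n$, then $\Tr P=n$, so
$T\ge n^2/p$ and $s_p/(s_p+\kappa)\le n/p\le M/(M+1)$. Hence $s_p\le M\kappa$ and
$s_1\le M^3\kappa$, and \eqref{eq:D} gives $D\ge n/(1+M^3)$. In both cases $T$
and $D$ are of order $n$, while $\cuB\le C(M)\|\beta\|_2^2$ and
$\cuV\le C(M)\sigma^2$. Apply Lemma~\ref{lem:indep} and Theorem~\ref{thm:main}.
For the first claim take $q=2$. For the second, assume without loss of
generality that $\eps<1/2$, and take $t$ of order $n^\eps$ and $q\ge a/\eps$.
\qed

\subsection{Infinite dimension}

Let $p=\infty$, and define $X\beta=Z\Sigma^{1/2}\beta$ as an $L^2$ limit. For
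$\lambda>0$, put $\Lambda=X^\top(XX^\top+n\lambda I)^{-1}$. Then
\[
B_X=\|\Sigma^{1/2}\beta-\Sigma^{1/2}\Lambda X\beta\|_2^2,\qquad
V_X=\sigma^2\|\Sigma^{1/2}\Lambda\|_F^2,\qquad
U_X=\|\beta\|_2^2-\beta^\top\Lambda X\beta .
\]
Project the features and $\beta$ onto the top $r$ eigenvectors of $\Sigma$. This
does not increase $K_q$. As $r\to\infty$, the projected $X$ converges in
Frobenius norm, and the projected $X\beta$ converges, both in probability. Hence
$B_X$, $V_X$ and $U_X$ converge in probability. The quantities in
Definition~\ref{def:pred} converge by dominated convergence. So
Theorem~\ref{thm:main} passes to the limit, and then extends to $\lambda=0$ as in
Appendix~\ref{app:main}. Given this, the proof of Theorem~\ref{thm:lower}$(a)$
applies to $p=\infty$ without change.

\end{document}
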